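\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
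\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\Ind}{\mathds{1}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\pr}{\mathbf{Pr}}
\DeclareMathOperator{\diam}{diam}

\title{A Short Proof of Gaussian Partitioning via Cloning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gaussian partitioning theorem of Diakonikolas, Iakovidis, Kane, and Ma states that a
distribution which is smooth with respect to the standard Gaussian can be cut, in
quasi-polynomial time, into thin polyhedral cells, most of which have nearly Gaussian
low-degree moments in their free directions. We give a short proof of the full theorem,
including its sample and time bounds.

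Our algorithm forms one matrix for each cell. If the matrix has small norm, the cell is
certified, and otherwise it is sliced along the top singular vector. The matrix records the
correlations between $\x-\z$ and low-degree polynomials of $\x+\z$, where $\x$ is a sample and
$\z$ is fresh Gaussian noise. For Gaussian $\x$ these two vectors are independent, so the
correlations found along a path of the recursion add up to a martingale. This bounds the depth
directly. The proof needs no search for moment discrepancies, no choice of thresholds, and no
smoothness of the individual cells. Its only external tool is Gaussian hypercontractivity.
\end{abstract}

\section{Introduction}

Many learning algorithms designed for Gaussian data use little more than the fact that the
low-degree moments of the data are Gaussian. This property is lost once examples are reweighted
or filtered, as happens in boosting or when only one label class is observed. Diakonikolas,
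Iakovidis, Kane, and Ma~\cite{DIKM26} showed that it can be recovered piece by piece. Their
\emph{Gaussian partitioning} theorem is the engine of their algorithms for agnostic, reliable,
and positive-only learning of multi-index models.

The original proof, which to our knowledge is the only previous one, combines several
subroutines and potential functions. In this paper we prove the same theorem with a simpler
algorithm and a single martingale estimate.

\subsection{Gaussian Partitioning}

Throughout, $P=\cN(\mathbf 0,\bI_d)$. The only assumption on the input distribution is the
following one; see \cite[Definition~1.1]{DIKM26} and the reference given there.

\begin{definition}[$(q,\sigma)$-Smoothness]
For $q\ge1$ and $\sigma\in(0,1]$, a distribution $Q$ on $\R^d$ is
\emph{$(q,\sigma)$-smooth with respect to $P$} if $Q(E)\le P(E)^{1/q}/\sigma$ for all
measurable sets $E$.
\end{definition}

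The normals of the inequalities that define a polyhedral cell $R$ span a subspace $V_R$. We
write $\diam(R)$ for the Euclidean diameter of the projection of $R$ onto $V_R$, and we call the
directions in $V_R^\perp$ \emph{free}. The conditional distributions $P\mid R$ and $Q\mid R$
\emph{match $k$ directional moments on $V_R^\perp$ with slack $\Delta$} if
\[
  \bigl|\E_{Q\mid R}[(\bu\cdot\x)^i]-\E_{P\mid R}[(\bu\cdot\x)^i]\bigr|\le\Delta
  \qquad\text{for all unit }\bu\in V_R^\perp\text{ and }1\le i\le k .
\]

\begin{theorem}[Gaussian Partitioning; Informal Version of Theorem~\ref{thm:main}]
From samples of a $(q,\sigma)$-smooth distribution $Q$, one can compute a polyhedral partition
of $\R^d$ and certify cells that carry $Q$-mass at least $1-\eta$. Each certified cell has
non-negligible mass, has diameter at most $\delta$, and matches $k$ directional moments with
slack $\Delta$ in its free directions. For fixed $q,k,\Delta$, the running time is polynomial in
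$d$ and quasi-polynomial in $1/(\sigma\eta\delta)$.
\end{theorem}

\paragraph{Comparison with~\cite{DIKM26}.}
Both proofs grow a tree of cells by slicing along free directions. In~\cite{DIKM26}, every
slice has to separate $Q\mid R$ from $P\mid R$, because progress is measured by Hellinger
affinity. That algorithm therefore looks for a direction with a discrepant one-dimensional
moment, by spectral dimension reduction followed by a search over a net (Proposition~3.3
there). It then turns the discrepancy into a separating threshold (Lemma~3.5). Both steps need
the cell itself to be smooth. So the algorithm must detect and reject bad cells, and the
analysis must show that smoothness survives conditioning on most cells (Lemma~3.11). Two
potential functions control the depth and the small cells (Lemmas~3.7 and~3.10).

We do not require a slice to separate the two distributions, and none of these steps appears in
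our proof. We use no result of~\cite{DIKM26}. Our claim concerns the partitioning theorem only:
the testable learner in the appendix of~\cite{DIKM26} also calls the discrepancy finder
directly, and we do not revisit it.

\subsection{Detailed Overview of Techniques}

\paragraph{Testing a Cell by Cloning.}
Given a sample $\x$, draw an independent $\z\sim P$ and form the two \emph{clones}
$\y=(\x+\z)/\sqrt2$ and $\w=(\x-\z)/\sqrt2$. If $\x\sim P$, they are independent standard
Gaussians. On a cell $R$, we maximize the correlation
\[
  \E_{Q\mid R}[(\bv\cdot\w)\,g(\y)]
\]
over free unit vectors $\bv$ and polynomials $g$ in the free coordinates that have degree less
than $k$ and unit Gaussian norm. This is a singular value computation. A one-dimensional
identity shows that every directional moment discrepancy is a multiple of such a correlation.
So if the maximum is below a threshold of order $\tau$, the cell can be certified. Otherwise we
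slice it along the maximizing $\bv$, using a fixed grid.

\paragraph{Controlling the Depth.}
A single slice may make no visible progress. For example, let $k=2$ and let $Q$ be $P$
conditioned on $x_1x_2>0$. The first coordinate vector is a maximizing $\bv$, although $x_1$ is
exactly Gaussian under $Q$. We therefore analyze $\ell$ consecutive rounds together.

Follow $\x$ down the tree, and add up the terms $(\bv\cdot\w)g(\y)$ of the sliced cells that it
visits during these rounds. Under $Q$, each round contributes at least $\tau$ on average, as
long as $\x$ is still being sliced. Under $P$, we may reveal all of $\y$ in advance. Each new
direction is orthogonal to the earlier ones, so $\bv\cdot\w$ is a fresh Gaussian, and the sum is
a martingale of size about $\sqrt\ell$. Smoothness carries this bound over to $Q$, at the cost
of a polylogarithmic factor. Since $\tau\ell$ outgrows $\sqrt\ell$, half of the remaining mass
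must stop within polylogarithmically many rounds.

The second clone is what makes the sum a martingale. A polynomial of $\x$ itself would involve
coordinates that later slices look at. The polynomial $g(\y)$ involves only information that
has already been revealed.

\subsection{Related Work}

Recursive partitioning by moments was introduced for logconcave references by Diakonikolas,
Kane, and Ma~\cite{DKM26}. We keep from~\cite{DIKM26} the slicing into short intervals along
orthogonal directions and the treatment of the two unbounded intervals. Singular vectors of
Hermite moment tensors are used in both papers, and a related spectral step appears
in~\cite{DIKZ25}.

The depth argument is closest in spirit to the work of Girish, Sinha, Tal, and
Wu~\cite{GSTW23} in communication complexity. They partition a large subset of Gaussian space
adaptively, revealing real-valued measurements until its moments are controlled in all
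directions, and they analyze the process with martingales. Wang~\cite{Wan26} gives a related
decomposition with sub-Gaussian pieces. These works seek upper bounds on moments, whereas here
the moments must be matched and the partition must be computed from samples. The idea of
splitting along a direction that remains influential after adding noise comes from the
regularity lemma for noisy influences written up by Jones~\cite{Jon16}.

The map $\x\mapsto(\y,\w)$ is the Gaussian cloning used by Brennan, Bresler, and
Huleihel~\cite{BBH18} in average-case reductions. That independence of the clones characterizes
Gaussians is the Kac--Bernstein theorem (see~\cite{Bry95}), and Proposition~\ref{prop:cert} is a
finite-degree statement of the same kind. The exponential martingale in
Lemma~\ref{lem:martingale} is standard. Lemma~\ref{lem:change} is the usual argument behind
level-$k$ inequalities \cite[Chapter~9]{OD14}; a version for polynomials is
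\cite[Lemma~3.13]{DIKM26}. Our contribution is the use of cloning to obtain both the
certificate and the depth bound from one matrix.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} contains the formal statement,
the algorithm, and the complete proof.

\section{Preliminaries and Notations}\label{sec:prelim}

\paragraph{Basic notation.}
We write $\x_V$ for the orthogonal projection of $\x$ onto a subspace $V$, $\Ind_R$ for the
indicator of $R$, and $a_+=\max\{a,0\}$. The Euclidean, operator, and Frobenius norms are
$\|\cdot\|$, $\|\cdot\|_\op$, and $\|\cdot\|_F$. Running times count operations on real numbers.
As in~\cite{DIKM26}, a singular value decomposition is charged polynomial time.

\paragraph{Probability notation.}
For a distribution $\mu$ on $\R^d$, the symbols $\E_\mu$ and $\pr_\mu$ refer to independent
vectors $\x\sim\mu$ and $\z\sim P$, together with their clones
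\[
  \y=(\x+\z)/\sqrt2,\qquad \w=(\x-\z)/\sqrt2 .
\]
Norms of functions are always Gaussian: $\|F\|_r=(\E_P|F|^r)^{1/r}$. The letter $\zeta$ denotes
a scalar standard Gaussian. The Hermite polynomials $h_0,h_1,\dots$, defined by
\[
  \Psi(\lambda,s)\coloneqq e^{\lambda s-\lambda^2/2}
  =\sum_{j\ge0}h_j(s)\frac{\lambda^j}{\sqrt{j!}},
\]
are orthonormal for $\cN(0,1)$.

\begin{fact}[Gaussian Hypercontractivity; see {\cite[Chapter~5]{Jan97}}]\label{fact:hyper}
If $p$ is a polynomial of degree at most $j$ in independent standard Gaussians and $r\ge2$, then
$\|p\|_r\le(r-1)^{j/2}\|p\|_2$. In particular, $\|p^2\|_t\le(2t)^j$ whenever $\|p\|_2\le1$ and
$t\ge1$.
\end{fact}

\paragraph{Cells.}
All our cells have the form $R=\{\x:\bv_i\cdot\x\in I_i\text{ for }1\le i\le j\}$, with
$j\ge0$, orthonormal vectors $\bv_i$, and nondegenerate intervals $I_i\ne\R$. Then $V_R$ is the
span of the $\bv_i$, and membership in $R$ depends only on
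$\x_{V_R}=(\y_{V_R}+\w_{V_R})/\sqrt2$. When $\x\sim P$, both $(\x,\z)$ and $(\y,\w)$ are
standard Gaussian vectors in $\R^{2d}$. This gives two independence properties under $\pr_P$.
\begin{enumerate}[label=(I\arabic*),itemsep=0pt]
\item\label{I1} The pair $(\x_{V_R^\perp},\z_{V_R^\perp})$ is independent of $\Ind_R(\x)$.
\item\label{I2} For a unit vector $\bv\in V_R^\perp$, the standard Gaussian $\bv\cdot\w$ is
independent of the pair $(\y,\w_{V_R})$, and this pair determines $\Ind_R(\x)$.
\end{enumerate}

\section{Gaussian Space Partitioning by Singular Vectors}\label{sec:main}

We prove the following explicit form of \cite[Theorem~3.1]{DIKM26}.

\begin{theorem}[Gaussian Partitioning Algorithm]\label{thm:main}
Let $k,d\ge1$ be integers, let $q\ge1$ and $\sigma\in(0,1]$, and let
$\eta,\delta,\Delta\in(0,1/2)$. There are numbers
\[
  L=O\!\left(\Bigl(8kq\ln\frac4{\sigma\eta}\Bigr)^{k}\,\frac{\ln(1/\eta)}{\Delta^2}\right)
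  \qquad\text{and}\qquad B=(L/\delta)^{O(L)},
\]
with universal implied constants, for which the following holds. Let $Q$ be
$(q,\sigma)$-smooth with respect to $P$. Algorithm~\ref{alg:main} uses at most $d^kB$ samples
from $Q$ and time $d^{O(k)}B$, and outputs a partition $\cU$ of $\R^d$ into at most $B$
polyhedral cells, together with a subcollection $\cG\subseteq\cU$. With probability at least
$99/100$, the cells of $\cG$ have total $Q$-mass at least $1-\eta$, and for each $R\in\cG$:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $Q(R)\ge1/B$;
\item $\diam(R)\le\delta$;
\item $P\mid R$ and $Q\mid R$ match $k$ directional moments on $V_R^\perp$ with slack $\Delta$.
\end{enumerate}
\end{theorem}

Since $\ln B=O(L^2\ln(2/\delta))$, we have
\[
  B\le\exp\!\left(\frac{O\bigl((qk)^{O(k)}\bigr)}{\Delta^{O(1)}}
  \log^{O(k)}\!\Bigl(\frac2{\sigma\eta}\Bigr)\log\frac2\delta\right),
\]
which is the bound stated in~\cite{DIKM26}.

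The algorithm is driven by one matrix per cell. For a cell $R$, let $\bphi_R$ be a vector of
polynomials that form a Gaussian-orthonormal basis for the polynomials of degree at most $k-1$
depending only on the projection onto $V_R^\perp$. We use products of Hermite polynomials in
orthonormal coordinates of $V_R^\perp$. The vector $\bphi_R$ has at most
$(d+1)^{k-1}\le(2d)^{k-1}$ entries. Define
\[
  \bM_R\coloneqq\E_Q\bigl[\Ind_R(\x)\,\w_{V_R^\perp}\,\bphi_R(\y)^\top\bigr].
\]
The entries are finite by Lemma~\ref{lem:change} below. For $\bv\in V_R^\perp$ and
$g=\bc\cdot\bphi_R$, we have
\begin{equation}\label{eq:bilinear}
  \bv^\top\bM_R\,\bc=\E_Q[\Ind_R(\x)\,(\bv\cdot\w)\,g(\y)]
  \qquad\text{and}\qquad\|g\|_2=\|\bc\| .
\end{equation}
The norm of this matrix certifies moment matching. We prove this in Section~\ref{sec:cert}.

\begin{proposition}[Moment Certificate]\label{prop:cert}
If $Q(R)>0$, then $P\mid R$ and $Q\mid R$ match $k$ directional moments on $V_R^\perp$ with
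slack $(4k)^{k/2}\,\|\bM_R\|_\op/Q(R)$.
\end{proposition}

\subsection{Partitioning Algorithm}

\paragraph{Parameter Choices.}
The test threshold $\tau$, moment exponent $t$, window length $\ell$, and depth $L$ are
\[
  \tau=\frac{\Delta}{3(4k)^{k/2}},\qquad
  t=q\ln\frac4{\sigma\eta},\qquad
  \ell=\left\lceil\frac{120\,(2t)^k}{\tau^2}\right\rceil,\qquad
  L=\ell\left\lceil\log_2\frac4\eta\right\rceil .
\]
Note that $\tau\le1/2$ and $t\ge2q$. The grid $\cI$ is the partition of $\R$ into the rays
$(-\infty,-L)$ and $[L,\infty)$ and $\lceil2L^2/\delta\rceil$ half-open intervals of equal
length. This length is at most $\delta/L$. The cell bound $N$, mass cutoff $\theta$, and sample
size per round $n$ are
\[
  N=|\cI|^L,\qquad\theta=\frac{\eta}{12N},\qquad
  n=\left\lceil\frac{2400\,LN(4dt)^k}{(\tau\theta)^2}\right\rceil .
\]

\begin{algorithm}[ht]
\caption{\textsc{SliceAlongSingularVectors}}\label{alg:main}
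\begin{algorithmic}[1]
\State \textbf{Input:} Samples from $Q$ and the parameters $d,k,q,\sigma,\eta,\delta,\Delta$.
\State Let $\R^d$ be the only active cell of round $1$.
\For{$j=1,\dots,L$}
  \State Draw $n$ fresh independent pairs $(\x,\z)\sim Q\times P$.
  \For{each active cell $R$ of round $j$}
    \State Let $\widehat q_R$ and $\widehat\bM_R$ be the sample means of $\Ind_R(\x)$ and
           $\Ind_R(\x)\,\w_{V_R^\perp}\bphi_R(\y)^\top$.
    \If{$\widehat q_R<2\theta$} declare $R$ \emph{light}.
    \ElsIf{$\|\widehat\bM_R\|_\op\le2\tau\widehat q_R$} declare $R$ \emph{certified}.
    \Else
      \State Find unit vectors $\bv_R,\bc_R$ with
             $\bv_R^\top\widehat\bM_R\bc_R=\|\widehat\bM_R\|_\op$.
      \State \emph{Slice} $R$ into the children $\{\x\in R:\bv_R\cdot\x\in I\}$, $I\in\cI$.
      \State The two rays give \emph{tail} cells; the other children are active in round $j+1$.
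    \EndIf
  \EndFor
\EndFor
\State \Return the collection $\cU$ of unsliced cells and the collection $\cG$ of certified cells.
\end{algorithmic}
\end{algorithm}

When $R$ is sliced, $\widehat\bM_R$ is nonzero and its columns lie in $V_R^\perp$. Hence
$\bv_R\in V_R^\perp$, and the children are cells in the sense of Section~\ref{sec:prelim}. The
tree has depth at most $L$. So $|\cU|\le N$, and each round has at most $N$ active cells.

\paragraph{Passing from $P$ to $Q$.}
Smoothness lets us bound an expectation under $Q$ by a high Gaussian moment.

\begin{lemma}[Change of Measure]\label{lem:change}
If $A\subseteq\R^d$ has $Q(A)\ge\eta/4$ and $F(\x,\z)\ge0$ is measurable, then
$\E_{Q\mid A}[F]\le2e\,\|F\|_t$.
\end{lemma}

\begin{proof}
Averaging $F$ over $\z$ preserves the left side and, by Jensen's inequality, does not increase
the right side. So we may assume that $F$ depends only on $\x$. By scaling, it suffices to show
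that $\|F\|_t\le1$ implies $\E_{Q\mid A}[F]\le2e$. Let $r=t/q\ge2$, so that
$e^r=4/(\sigma\eta)$. For $u>0$, smoothness and Markov's inequality give
\[
  \pr_{Q\mid A}[F>u]\le\frac4{\sigma\eta}\,\pr_P[F>u]^{1/q}\le(e/u)^r .
\]
Therefore $\E_{Q\mid A}[F]\le e+\int_e^\infty(e/u)^r\,\mathrm du=e+e/(r-1)\le2e$.
\end{proof}

\paragraph{Bounding the Recursion Depth.}
Fix any run of the algorithm, so that the tree and the vectors $\bv_R,\bc_R$ are no longer
random. The expectations in the next two lemmas are over a new pair $(\x,\z)$. Let $\cA_j$ be
the collection of cells sliced in round $j$, let $A_j$ be their union, and let $A_0=\R^d$. The
cells in $\cA_j$ are disjoint, and $A_0\supseteq A_1\supseteq\dots\supseteq A_L$. With
$g_R=\bc_R\cdot\bphi_R$, define
\[
  D_j=\sum_{R\in\cA_j}\Ind_R(\x)\,(\bv_R\cdot\w)\,g_R(\y),
  \qquad
  S_s=D_{s+1}+\dots+D_{s+\ell}\quad(0\le s\le L-\ell).
\]

\begin{lemma}[Square-Root Growth under $P$]\label{lem:martingale}
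For $0\le s\le L-\ell$, we have $\|(S_s)_+\|_t\le\sqrt\ell\,(2t)^{k/2}$.
\end{lemma}

\begin{proof}
Let $K_j=\sum_{R\in\cA_j}\Ind_R(\x)\,g_R(\y)^2$. Each $g_R$ has degree at most $k-1$, has unit
norm, and depends only on the free coordinates of $R$. By \ref{I1} and Fact~\ref{fact:hyper},
\begin{equation}\label{eq:variance}
  \E_P[K_j^t]=\sum_{R\in\cA_j}P(R)\,\|g_R^2\|_t^t\le(2t)^{(k-1)t}.
\end{equation}
For $\lambda>0$ and $s\le j\le s+\ell$, put
$\cE_j=\exp\bigl(\sum_{i=s+1}^{j}(\lambda D_i-\lambda^2K_i/2)\bigr)$, so that $\cE_s=1$.

We claim that $\E_P[\cE_j]=\E_P[\cE_{j-1}]$ for $j>s$. The two variables agree when
$\x\notin A_j$. Fix $R\in\cA_j$. When $\x\in R$, the terms $D_i$ and $K_i$ with $i<j$ come from
the ancestors of $R$, whose slicing directions lie in $V_R$. Hence $\Ind_R(\x)\,\cE_{j-1}$ is a
function of $(\y,\w_{V_R})$, and so is $a=\lambda g_R(\y)$. Moreover,
\[
  \Ind_R(\x)\,\cE_j=\Ind_R(\x)\,\cE_{j-1}\cdot e^{a(\bv_R\cdot\w)-a^2/2}.
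\]
By \ref{I2}, the last factor has conditional expectation $1$ given $(\y,\w_{V_R})$. Summing over
$R\in\cA_j$ proves the claim.

Thus $\cE=\cE_{s+\ell}$ has mean $1$, that is, $\|\cE^{1/t}\|_t=1$. Since
$\ln\cE\le t\,\cE^{1/t}$,
\[
  S_s=\frac{\ln\cE}{\lambda}+\frac\lambda2\sum_{j=s+1}^{s+\ell}K_j
  \le\frac t\lambda\,\cE^{1/t}+\frac\lambda2\sum_{j=s+1}^{s+\ell}K_j .
\]
The right side is nonnegative. By the triangle inequality and \eqref{eq:variance},
$\|(S_s)_+\|_t\le t/\lambda+\lambda\ell(2t)^{k-1}/2$. Take
$\lambda=(2t)^{1-k/2}/\sqrt\ell$.
\end{proof}

\begin{lemma}[The Sliced Mass Halves Every $\ell$ Rounds]\label{lem:depth}
If $\bv_R^\top\bM_R\bc_R\ge\tau Q(R)$ for every sliced cell $R$, then $Q(A_L)\le\eta/4$.
\end{lemma}

\begin{proof}
Suppose that $Q(A_L)>\eta/4$, so that $Q(A_s)>\eta/4$ for all $s\le L$. By \eqref{eq:bilinear}
and the hypothesis, $\E_Q[D_j]\ge\tau Q(A_j)$. The sum $S_s$ vanishes unless $\x\in A_s$, so
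Lemmas~\ref{lem:change} and~\ref{lem:martingale} give
\[
  \tau\ell\,Q(A_{s+\ell})\le\E_Q[S_s]\le Q(A_s)\,\E_{Q\mid A_s}[(S_s)_+]
  \le Q(A_s)\cdot2e\sqrt\ell\,(2t)^{k/2}.
\]
Since $\sqrt{120}>4e$, the choice of $\ell$ yields $Q(A_{s+\ell})\le Q(A_s)/2$. Applying this
for $s=0,\ell,\dots,L-\ell$ gives $Q(A_L)\le2^{-L/\ell}\le\eta/4$, a contradiction.
\end{proof}

\subsection{Proof of the Partitioning Theorem}

We first check that sampling errors do not affect the tests.

\begin{claim}[Accuracy of the Tests]\label{claim:tests}
With probability at least $99/100$, all of the following hold.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Every light cell has $Q(R)\le3\theta$.
\item Every certified cell has $Q(R)\ge\theta$ and $\|\bM_R\|_\op\le3\tau Q(R)$.
\item Every sliced cell has $\bv_R^\top\bM_R\bc_R\ge\tau Q(R)$.
\end{enumerate}
\end{claim}

\begin{proof}
Consider one round and condition on the earlier ones. The numbers $\widehat q_R$ and the entries
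of the matrices $\widehat\bM_R$ form at most $N(1+d(2d)^{k-1})\le N(2d)^k$ estimates. Each is
the mean of $n$ independent copies of $\Ind_R(\x)\,p(\x,\z)$, for a polynomial $p$ of degree at
most $k$. Here $\|p\|_2\le1$, because $\w$ and $\y$ are independent under $P$. By
Lemma~\ref{lem:change} with $A=\R^d$ and Fact~\ref{fact:hyper}, $\E_Q[p^2]\le6(2t)^k$.

So the sum of the squared errors of all estimates in all rounds has expectation at most
$6LN(4dt)^k/n\le\varepsilon^2/100$, where $\varepsilon=\tau\theta/2$. By Markov's inequality,
with probability at least $99/100$, every tested cell satisfies
\[
  |\widehat q_R-Q(R)|\le\varepsilon
  \qquad\text{and}\qquad
  \|\widehat\bM_R-\bM_R\|_\op\le\|\widehat\bM_R-\bM_R\|_F\le\varepsilon .
\]
Assume this event. Since $\varepsilon\le\theta$, light cells have $Q(R)\le3\theta$. All other
tested cells have $Q(R)\ge\theta$, and hence $2\varepsilon\le\tau Q(R)$. Recall that
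$2\tau\le1$. If $R$ is certified, then
\[
  \|\bM_R\|_\op\le2\tau\widehat q_R+\varepsilon\le2\tau Q(R)+2\varepsilon\le3\tau Q(R).
\]
If $R$ is sliced, then
$\bv_R^\top\bM_R\bc_R\ge2\tau\widehat q_R-\varepsilon\ge2\tau Q(R)-2\varepsilon\ge\tau Q(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume the conclusions of Claim~\ref{claim:tests}.

\medskip\noindent\textbf{Certified cells.}
Let $R\in\cG$. Then $Q(R)\ge\theta$, which gives (i) for the value of $B$ chosen below. The
projection of $R$ onto $V_R$ is a box of dimension at most $L$ with sides of length at most
$\delta/L$, which gives (ii). Proposition~\ref{prop:cert} gives (iii), because
$3\tau(4k)^{k/2}=\Delta$.

\medskip\noindent\textbf{Uncertified cells.}
A cell of $\cU\setminus\cG$ is light, or is a tail cell, or is still active after round $L$. The
light cells have total $Q$-mass at most $3\theta N=\eta/4$. The cells that are still active lie
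in $A_L$, and $Q(A_L)\le\eta/4$ by Lemma~\ref{lem:depth}.

By \ref{I1}, the two tail children of a cell $R$ have total $P$-mass
$P(R)\pr[|\zeta|\ge L]\le2e^{-L^2/2}P(R)$. Summing over the $L$ rounds, the union of all tail
cells has $P$-mass at most $2Le^{-L^2/2}\le e^{-L}\le e^{-t}$, where we used $L\ge\max\{4,t\}$.
By smoothness, its $Q$-mass is at most $e^{-t/q}/\sigma=\eta/4$. In total, the uncertified cells
have $Q$-mass less than $\eta$.

\medskip\noindent\textbf{Complexity.}
The parameter choices give the stated bound on $L$, and $N=(L/\delta)^{O(L)}$. We have
$(2t)^k/\tau^2\le L\le N$ and $1/\eta\le2^L\le N$. So each of $L$, $(4t)^k$, $1/\tau$, and
$1/\theta$ is at most $N^{O(1)}$, and the number of samples is $Ln\le d^kN^{O(1)}$. The
algorithm only locates samples in cells, computes and evaluates the bases $\bphi_R$, and
decomposes at most $LN$ matrices with at most $(2d)^k$ entries each. Its running time is
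therefore polynomial in $Ln$, $N$, and $(2d)^k$, which is $d^{O(k)}N^{O(1)}$. All bounds hold
with $B=N^C$ for a large universal constant $C$.
\end{proof}

\subsection{Proof of the Moment Certificate}\label{sec:cert}

\begin{proof}[Proof of Proposition~\ref{prop:cert}]
For real $s,\lambda,\mu$, the formula $\E[e^{a\zeta}]=e^{a^2/2}$ gives
\begin{equation}\label{eq:generating}
  \E\left[\Psi\Bigl(\lambda,\frac{s+\zeta}{\sqrt2}\Bigr)\,
          \Psi\Bigl(\mu,\frac{s-\zeta}{\sqrt2}\Bigr)\right]
  =\Psi\Bigl(\frac{\lambda+\mu}{\sqrt2},s\Bigr).
\end{equation}
Comparing the coefficients of $\lambda^{j-1}\mu$, we obtain
\begin{equation}\label{eq:raise}
  \E\left[\frac{s-\zeta}{\sqrt2}\;h_{j-1}\Bigl(\frac{s+\zeta}{\sqrt2}\Bigr)\right]
  =2^{-j/2}\sqrt j\;h_j(s)\qquad(j\ge1).
\end{equation}
Fix a unit vector $\bu\in V_R^\perp$ and $1\le i\le k$. Expand $s^i=\sum_{j=0}^ia_jh_j(s)$. Then
$\sum_ja_j^2=\E[\zeta^{2i}]\le(2k)^k$, and $a_0=\E[\zeta^i]=\E_{P\mid R}[(\bu\cdot\x)^i]$ by
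\ref{I1}. The polynomial
\[
  g(\y)=\sum_{j=1}^i\frac{2^{j/2}a_j}{\sqrt j}\,h_{j-1}(\bu\cdot\y)
\]
has degree at most $k-1$, depends only on $\y_{V_R^\perp}$, and satisfies
$\|g\|_2^2\le2^k(2k)^k=(4k)^k$. Apply \eqref{eq:raise} with $s=\bu\cdot\x$ and
$\zeta=\bu\cdot\z$. It shows that, for every fixed $\x$, the average of $(\bu\cdot\w)\,g(\y)$
over $\z$ equals $(\bu\cdot\x)^i-a_0$. By \eqref{eq:bilinear},
\[
  Q(R)\,\bigl|\E_{Q\mid R}[(\bu\cdot\x)^i]-a_0\bigr|
  =\bigl|\E_Q[\Ind_R(\x)\,(\bu\cdot\w)\,g(\y)]\bigr|
  \le(4k)^{k/2}\,\|\bM_R\|_\op .\qedhere
\]
\end{proof}

\begin{remark}[The Noise Need Not Be Sampled]
Work in orthonormal coordinates of $V_R^\perp$, and write $H_\beta=\prod_bh_{\beta_b}(x_b)$ for
the product Hermite basis. Applying \eqref{eq:generating} in each coordinate shows that the
average of $w_aH_\beta(\y)$ over $\z$ is
$2^{-(|\beta|+1)/2}\sqrt{\beta_a+1}\,H_{\beta+\mathbf e_a}(\x)$. Using these averages in
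$\widehat\bM_R$ keeps the mean and does not increase the variance, so the proof is unchanged.
The algorithm is then deterministic given its samples from $Q$, and it slices along the top
singular vector of a rescaled flattening of the Hermite moments of degrees $1,\dots,k$.
\end{remark}

\end{document}
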